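\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand\E{\operatorname{\mathbb E}}
\newcommand\bbR{\mathbb R}
\newcommand\bbZ{\mathbb Z}
\newcommand\cC{\mathcal C}
\newcommand\cD{\mathcal D}
\newcommand\cF{\mathcal F}
\newcommand\eps{\varepsilon}
\newcommand\norm[1]{\|#1\|}
\newcommand\innprod[1]{\langle#1\rangle}
\newcommand\hI{\widehat I}
\newcommand\xt{\hat t}
\newcommand\dd{\,\mathrm d}
\newcommand\etta{\boldsymbol1}

\title[Smooth functions on the space $D$]
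{Smooth functions on the space $D$: measurability and control measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a real function on $D([0,1]^m)$ whose Fr\'echet derivative is
uniformly continuous on bounded sets. We prove that $F$ is measurable for the
$\sigma$-field generated by the point evaluations; this was shown by Janson for
bounded multilinear forms. It follows that the test functions of the Zolotarev
distance $\zeta_s$ are all measurable when $s>1$, while this fails for
$s\le1$; this answers a question of Neininger and Sulzbach.
The proof shows that $F$ is continuous on bounded sets for the $L^1$-norm of a
single measure. We determine the compact spaces $K$ for which this holds for
all such functions on $C(K)$: they are exactly those on which every Radon
measure is separable. As an application, $\zeta_s$ is the limit of the
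distances between finite-dimensional distributions.
\end{abstract}

\maketitle

\section{Introduction}\label{Sintro}

Let $D=D([0,1]^m)$ be the space of real functions on $[0,1]^m$ that are
continuous from above and have a limit in each octant at every point, see
\cite{Neuhaus,Janson} and Section~\ref{SSsplit}. With the supremum norm, $D$ is
a non-separable Banach space. Random variables in $D$ are defined using the
$\sigma$-field $\cD$ generated by the point evaluations, which is smaller than
the Borel $\sigma$-field of the norm. A continuous function on $D$ thus need
not be measurable, and one would like to know which functions are measurable
automatically.

For $m=1$, Pestman \cite{Pestman} proved that continuous linear functionals are
measurable, and Janson and Kaijser \cite{JK} proved the same for bounded
multilinear forms. Janson \cite[Theorem 5.2]{Janson} obtained the multilinear
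result for every $m$. However, the test functions in the contraction method
\cite{NS} and in Stein's method \cite{Barbour} are not polynomials; they have
only a few Fr\'echet derivatives. Neininger and Sulzbach
\cite[Section 2.2]{NS} left open whether the test functions of the Zolotarev
distance $\zeta_s$ are measurable, and therefore added measurability to the
definition of the distance.

We say that a real function $F$ on a Banach space is \emph{uniformly
differentiable} if it is Fr\'echet differentiable and $F'$ is uniformly
continuous on bounded sets. Our main result, Theorem~\ref{TM}, says that
\emph{every uniformly differentiable function on $D^\ell$ is measurable}, for
all $m$ and $\ell$. Such a function is even a pointwise limit of smooth
functions of finitely many point values, and it is Skorohod continuous at every
path that has no jump in a certain countable set. On the other hand, a bounded
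Lipschitz function of class $C^\infty$ may be non-measurable. Hence the answer
to the question in \cite{NS} is positive exactly when $s>1$.

The proof does not use the multilinear case, and most of it works in $C(K)$ for
any compact $K$. In Section~\ref{Ssmall} we show that a uniformly
differentiable function is, at each point, continuous on bounded sets for some
$L^1$-norm. (For H\"older continuous derivatives, the optimal modulus of
continuity is found in Appendix~\ref{Asharp}.) In Section~\ref{Scontrol} we
characterize the spaces $K$ for which a single $L^1$-norm always can be used at
all points. Sections \ref{Smeas} and \ref{Sappl} treat $D$ and some
applications.

\begin{remark}
The closest earlier work on smooth functions is due to H\'ajek \cite{Hajek},
who showed that uniformly differentiable functions on $c_0$ have compact
derivatives, and to Choi, H\'ajek and Lee \cite{CHL}, who obtained weak
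sequential continuity on $C(K)$; see also \cite[Chapter 6]{HJ}. We need a
stronger form of continuity, since the step approximations of $f\in D$ along a
fixed sequence of grids do not converge weakly to $f$ if $f$ has a jump outside
the grids.
\end{remark}

\section{Preliminaries}\label{Sprel}

\subsection{Smooth functions}

If $F$ is uniformly differentiable, then $F'$ is bounded on bounded sets. We
use several times that if $\norm{F'(x+th)-F'(x)}\le w$ for $0\le t\le1$, then
\begin{equation}\label{taylor}
|F(x+h)-F(x)-F'(x)h|\le w\norm h.
\end{equation}

Let $s=k+\alpha$, where $k\ge0$ is an integer and $0<\alpha\le1$. For a Banach
space $B$, let $\cF_s(B)$ be the set of $k$ times Fr\'echet differentiable
$F:B\to\bbR$ such that
$\norm{F^{(k)}(x)-F^{(k)}(y)}\le\norm{x-y}^\alpha$ for all $x,y$. These classes
are preserved by composition with linear contractions, and each $F\in\cF_s(B)$
satisfies
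\begin{equation}\label{growth}
|F(x)|\le C_F(1+\norm x^s).
\end{equation}
If $s>1$, then every $F\in\cF_s(B)$ is uniformly differentiable. So is every
bounded $\ell$-linear form, regarded as a function on $B^\ell$.

\subsection{Measures}

Throughout, $K$ is a non-empty compact Hausdorff space. A \emph{measure} on $K$
means a finite positive Radon measure, and $M(K)=C(K)^*$ is the space of signed
Radon measures. We write
\begin{equation}
\norm f_\mu:=\int_K|f|\dd\mu ,
\end{equation}
while $\norm f$ is the supremum norm. The measure $\mu$ is \emph{separable} if
$L^1(\mu)$ is separable. Inequalities between functions, and the maximum
$\vee$, are taken pointwise.

\subsection{The split interval and grids}\label{SSsplit}

Let $\hI:=\{0\}\cup\{u-,u:0<u\le1\}$, where $u-$ is placed immediately before
$u$. This set is compact in the order topology, and the projection
$\rho:\hI\to[0,1]$, $\rho(u-)=\rho(u)=u$, is continuous. Extending functions by
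their octant limits gives an isometric identification
\begin{equation}
D=C(\hI^m),
\end{equation}
see \cite[Section 2.1]{Janson}. Measurability on $D$ always refers to $\cD$,
and on $D^\ell$ to the product $\sigma$-field.

A \emph{grid} is a finite set $T=\{0=u_0<\dots<u_k=1\}$. It divides $\hI$ into
the closed and open intervals $[u_{j-1},u_j-]$ and $\{1\}$; a product of $m$ of
these is a \emph{cell}. Let $P_Tf\in D$ be the function that is constant on
each cell and agrees with $f$ on $T^m$. Thus $P_T$ is the restriction
$D\to\bbR^{T^m}$ followed by a linear isometry, when $\bbR^{T^m}$ has the
maximum norm.

For $f\in D$, let $J_f$ be the set of $u\in(0,1]$ such that replacing $u$ by
$u-$ in one coordinate of some point of $\hI^m$ changes the value of $f$. By
the Stone--Weierstrass theorem, $f$ is a uniform limit of functions that are
constant on the cells of some grids, and $J_f$ is contained in the union of
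these grids. Hence $J_f$ is countable, cf.\ \cite[Lemma 7.6]{Janson}.

Finally, $f_k\to f$ in the \emph{Skorohod topology} \cite{Neuhaus} if
$\norm{f_k-f\circ\lambda_k}\to0$ for some maps $\lambda_k$ that act on each
coordinate by an increasing homeomorphism of $[0,1]$ and tend uniformly to the
identity.

\section{Perturbations that are small on average}\label{Ssmall}

The next theorem requires no assumption on $K$.

\begin{theorem}\label{Tlocal}
Let $F$ be uniformly differentiable on $C(K)$, let $f\in C(K)$, and let
$R,\eps>0$. Then there exist a probability measure $\mu$ and $\eta>0$ such that
\begin{equation}
|F(f+h)-F(f)|<\eps
\qquad\text{whenever $\norm h\le R$ and $\norm h_\mu<\eta$.}
\end{equation}
\end{theorem}

We shall prove the dual statement that $F(f+h)$ is usually close to $F(f)$ if
$h$ is random and $\E|h(t)|$ is small for every $t$. For this we construct a
random function that hides $h$, and that can be added in small steps none of
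which is noticed by the derivative. The use of many small steps follows an idea
of H\'ajek \cite{Hajek} for disjointly supported vectors in $c_0$. Our
functions overlap, and we handle this by the following lemma. It is a variant
of the metric cotype inequality for Hilbert space of Mendel and Naor \cite{MN},
which has its origin in Enflo \cite{Enflo}, and it has a similar Fourier proof.

Fix an integer $n\ge1$ and put $N:=4n^2$. Let $\psi:\bbZ_{4n}\to[0,1]$ equal
$0$ on $\{0,\dots,n\}$ and $1$ on $\{2n,\dots,3n\}$, with linear interpolation
on the two remaining arcs; thus $|\psi(u+1)-\psi(u)|\le1/n$. Let $U$ be
uniformly distributed on $\bbZ_{4n}^N$, and let $V_j:=\psi(U_j)$. Write
$V^{j,a}$ for the vector $V=(V_1,\dots,V_N)$ with $V_j$ replaced by $a$.

\begin{lemma}\label{Lcotype}
Suppose that $\Theta:[0,1]^N\to M(K)$ satisfies
$\norm{\Theta(v)-\Theta(v')}\le w$ whenever $\max_j|v_j-v_j'|\le1/n$. Then
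\begin{equation}
\frac1N\sum_{j=1}^N\E\norm{\Theta(V^{j,1})-\Theta(V^{j,0})}\le8w.
\end{equation}
\end{lemma}

\begin{proof}
The finitely many signed measures $\Theta(\psi(u_1),\dots,\psi(u_N))$,
$u\in\bbZ_{4n}^N$, have densities $g_u$ with respect to one measure $\lambda$.
Define an element of the complex Hilbert space
$L^2(K\times\bbR,\lambda\times\mathrm dx)$ by
\[
\Phi(u)(t,x):=\etta\{x<g_u(t)\}-\etta\{x<0\}.
\]
Then $\norm{\Phi(u)-\Phi(u')}^2=\int|g_u-g_{u'}|\dd\lambda$, which is the
distance between the two signed measures. For $k\in\bbZ_{4n}^N$, let
$\widehat\Phi(k)$ be the Fourier coefficient of $\Phi$, and let $d(k)$ be the
number of odd coordinates of $k$.

The shift $U\mapsto U+2ne_j$ exchanges the values $0$ and $1$ of $V_j$, and
$V_j\in\{0,1\}$ with probability at least $1/2$, independently of the other
coordinates. Hence, by Parseval's formula,
\begin{multline}\label{co1}
\frac12\sum_j\E\norm{\Theta(V^{j,1})-\Theta(V^{j,0})}\\
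\le\sum_j\E\norm{\Phi(U+2ne_j)-\Phi(U)}^2
=4\sum_kd(k)\norm{\widehat\Phi(k)}^2.
\end{multline}
Next, let $\xi_1,\dots,\xi_N$ be independent of each other and of $U$, taking
the values $-1,0,1$ with probabilities $\frac14,\frac12,\frac14$. Then
\begin{equation}\label{co2}
w\ge\E\norm{\Phi(U+\xi)-\Phi(U)}^2
=2\sum_k\Bigl(1-\prod_j\cos^2\frac{\pi k_j}{4n}\Bigr)\norm{\widehat\Phi(k)}^2.
\end{equation}
If $k_j$ is odd, then $\cos^2(\pi k_j/4n)\le1-\sin^2(\pi/4n)\le1-1/N$.
Moreover, by concavity, $1-(1-1/N)^d\ge d/(2N)$ for $0\le d\le N$. Thus
\eqref{co2} gives $\sum_kd(k)\norm{\widehat\Phi(k)}^2\le Nw$, and the result
follows from \eqref{co1}.
\end{proof}

Let
\begin{equation}
\cC:=\{f\in C(K):0\le f\le1\}.
\end{equation}
In the rest of this section, all random functions take only finitely many
values. If $Z$ is a random element of $\cC$, then a \emph{mask} for $Z$ is a
random function with the distribution of $\bigvee_{j=2}^NV_jZ^{(j)}$, where the
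$Z^{(j)}$ are copies of $Z$, independent of each other and of $V$. A mask $W$
takes values in $\cC$, and
\begin{equation}\label{maskmean}
\E W\le(N-1)\E Z.
\end{equation}

\begin{lemma}\label{Lmask}
Let $W$ be a mask for $Z$ that is independent of $Z$. Suppose that $\Theta$
maps $\cC$ into $M(K)$ or into $\bbR$, and that
$\norm{\Theta(f)-\Theta(g)}\le w$ whenever $\norm{f-g}\le1/n$. Then
\begin{equation}\label{mask}
\E\norm{\Theta(Z\vee W)-\Theta(W)}\le8w.
\end{equation}
\end{lemma}

\begin{proof}
The real case is included in the other, since $\bbR$ embeds isometrically in
$M(K)$. Condition on independent copies $Z^{(1)},\dots,Z^{(N)}$ of $Z$, apply
Lemma~\ref{Lcotype} to $v\mapsto\Theta(\bigvee_{j=1}^Nv_jZ^{(j)})$, and take
the expectation. By symmetry, each of the $N$ terms then equals the left-hand
side of \eqref{mask}.
\end{proof}

\begin{lemma}\label{Lkey}
Let $G$ be continuously differentiable on $C(K)$. Suppose that
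$\norm{G'}\le L$ on $\cC$, and that $\norm{G'(f)-G'(g)}\le w$ whenever
$f,g\in\cC$ and $\norm{f-g}\le1/n$. If $h$ is a random element of $\cC$ with
$\E h\le\eta$, then
\begin{equation}\label{key}
\E|G(h)-G(0)|\le18w+8L/n+2LN^n\eta.
\end{equation}
\end{lemma}

\begin{proof}
Let $Z_n$ be a mask for $h$. Successively for $k=n-1,\dots,1$, let $W_k$ be a
mask for $Z_{k+1}$ and put $Z_k:=Z_{k+1}\vee W_k$. We choose
$h,Z_n,W_{n-1},\dots,W_1$ independent. By \eqref{maskmean},
\begin{equation}\label{EZ}
\E Z_k\le N^n\eta,\qquad 1\le k\le n.
\end{equation}
Let $X_0:=Y_0:=0$, and define
\begin{equation}
Y_k:=\bigvee_{i=1}^k\frac inW_i\quad(1\le k<n),
\qquad
X_k:=Y_{k-1}\vee\frac knZ_k\quad(1\le k\le n).
\end{equation}
For $0\le k<n$ we then have
\begin{equation}\label{steps}
X_k=Y_k\vee\frac knZ_{k+1},\qquad X_{k+1}=Y_k\vee\frac{k+1}nZ_{k+1}.
\end{equation}

Fix $y\in\cC$. By \eqref{steps},
$0\le(y\vee X_{k+1})-(y\vee X_k)\le Z_{k+1}/n$. Consequently, by
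\eqref{taylor},
\begin{multline}\label{onestep}
n\,|G(y\vee X_{k+1})-G(y\vee X_k)|\\
\le w+\norm{G'(y\vee X_k)-G'(y\vee Y_k)}
+\int_KZ_{k+1}\dd|G'(y\vee Y_k)|.
\end{multline}
The second term on the right vanishes for $k=0$. For $k\ge1$ it equals
$\norm{\Theta(Z_{k+1}\vee W_k)-\Theta(W_k)}$, where
$\Theta(f):=G'(y\vee Y_{k-1}\vee\frac knf)$. Since $Y_{k-1}$ is independent of
$(Z_{k+1},W_k)$, Lemma~\ref{Lmask} shows that its expectation is at most $8w$.
The third term has expectation at most $LN^n\eta$ by \eqref{EZ}, because $Y_k$
and $Z_{k+1}$ are independent. Summing \eqref{onestep} over $k$, we obtain
\begin{equation}\label{noise}
\E|G(y\vee X_n)-G(y)|\le9w+LN^n\eta.
\end{equation}

Furthermore, $X_n=Y_{n-1}\vee Z_n$, where $Z_n$ is a mask for $h$. We condition
on $Y_{n-1}$ and apply Lemma~\ref{Lmask} to the real function
$f\mapsto G(Y_{n-1}\vee f)$, with $L/n$ in place of $w$. This yields
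\begin{equation}\label{hide}
\E|G(h\vee X_n)-G(X_n)|\le8L/n.
\end{equation}
Since $h$ is independent of $X_n$, we may use \eqref{noise} with $y=h$ as well
as with $y=0$. These two estimates and \eqref{hide} give \eqref{key}.
\end{proof}

The last step is a standard separation argument. In finite dimensions it is the
duality between fractional block sensitivity and fractional certificates; see
\cite{KT,LZ} for related results on bounded polynomials on the discrete cube.

\begin{lemma}\label{Lsep}
Let $H\subseteq C(K)$ and $\eta>0$. If no random element $h$ of $H$ satisfies
$\E|h|\le\eta$ on all of $K$, then there is a probability measure $\mu$ such
that $\norm h_\mu\ge\eta$ for every $h\in H$.
\end{lemma}

\begin{proof}
We may assume that $H$ is non-empty. The convex hull of $\{|h|:h\in H\}$ is
disjoint from the open convex set $O:=\{g\in C(K):\max g<\eta\}$. By the
Hahn--Banach theorem, some non-zero $\mu\in M(K)$ satisfies
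$\int g\dd\mu\le\int|h|\dd\mu$ for all $g\in O$ and $h\in H$. Since $O$
contains all $g\le0$, $\mu$ is positive. Normalize it, and let $g$ be a
constant increasing to $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tlocal}]
By scaling, we may assume $R=1$. Identify $C(K)^2$ with $C(K')$, where $K'$ is
the disjoint union of two copies of $K$, and let $G(p,q):=F(f+p-q)$. This
function is uniformly differentiable, so we can choose first $n$ and then
$\eta>0$ such that the right-hand side of \eqref{key} is less than $\eps$. Let
\[
H:=\{h\in C(K):\norm h\le1,\ |F(f+h)-F(f)|\ge\eps\}.
\]
A random element $h$ of $H$ with $\E|h|\le\eta$ would contradict
Lemma~\ref{Lkey}, applied on $K'$ to the pair $(h^+,h^-)$. The result thus
follows from Lemma~\ref{Lsep}.
\end{proof}

\section{Control measures}\label{Scontrol}

The measure in Theorem~\ref{Tlocal} depends on $f$. We next ask when this
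dependence can be removed.

\begin{definition}
A measure $\mu$ on $K$ is a \emph{control measure} for $F:C(K)\to\bbR$ if
$F(f_k)\to F(f)$ whenever $f,f_k\in C(K)$, $\sup_k\norm{f_k}<\infty$ and
$\norm{f_k-f}_\mu\to0$.
\end{definition}

\begin{theorem}\label{Tcontrol}
For every compact Hausdorff space $K$, the following are equivalent.
\begin{enumerate}
\item Every measure on $K$ is separable.
\item Every uniformly differentiable function on $C(K)$ has a control measure.
\item For every bounded trilinear form $\Upsilon$ on $C(K)$, the function
$f\mapsto\Upsilon(f,f,f)$ has a control measure.
\item For every uniformly differentiable $F$ on $C(K)$, the range of $F'$ is
separable in the norm of $M(K)$.
\end{enumerate}
\end{theorem}

The degree three in (iii) cannot be lowered, since a bounded quadratic form on
any $C(K)$ has a control measure by Grothendieck's theorem. Before the proof,
we note a consequence.

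\begin{corollary}\label{Cweak}
If every measure on $K$ is separable, then every uniformly differentiable
function on $C(K)$ is measurable for the $\sigma$-field generated by the
continuous linear functionals.
\end{corollary}

\begin{proof}
Let $\mu$ be a control measure for $F$. Since $L^1(\mu)$ is separable, its
Borel $\sigma$-field is generated by its continuous linear functionals, so the
natural map $C(K)\to L^1(\mu)$ is measurable. If $f^R$ is $f$ truncated at
$\pm R$, then $f\mapsto F(f^R)$ is continuous for $\norm{\cdot}_\mu$, and thus
measurable. Let $R\to\infty$.
\end{proof}

The following lemma is a case of Arkhangel'ski\u\i's factorization theorem
\cite[Section 0.2]{Arkh}; we include the short proof.

\begin{lemma}\label{Lfactor}
Let $Y$ be a dense subset of a product $\prod_{\gamma\in\Gamma}S_\gamma$ of
separable metric spaces, and let $\Phi:Y\to\bbR$ be continuous. Then there is a
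countable $\Gamma_0\subseteq\Gamma$ such that $\Phi(y_k)\to\Phi(y)$ whenever
$y,y_k\in Y$ and $y_k\to y$ in each coordinate in $\Gamma_0$.
\end{lemma}

\begin{proof}
For each rational $a$, take a maximal disjoint family of non-empty basic open
sets $O$ such that $\Phi<a$ on $O\cap Y$, and let $C_a$ be the closure of its
union. A disjoint family of non-empty open sets in a product of separable
spaces is countable \cite[Corollary 2.3.18]{Engelking}. Hence there is a
countable $\Gamma_0$ such that every $C_a$ is the inverse image of a closed
subset of $\prod_{\gamma\in\Gamma_0}S_\gamma$. We claim that for $y\in Y$,
\begin{equation}\label{Ca}
\Phi(y)<a\implies y\in C_a\implies\Phi(y)\le a.
\end{equation}
If the first implication failed, then a neighbourhood of $y$ could be added to
the maximal family. If $y\in C_a$, then every open neighbourhood of $y$ meets
some $O$ in the family, and by density it contains a point of $Y$ where
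$\Phi<a$; this gives the second implication.

Now let $y_k\to y$ in the coordinates in $\Gamma_0$. If
$\liminf\Phi(y_k)<a$, then infinitely many $y_k$ lie in $C_a$, so $y\in C_a$
and $\Phi(y)\le a$. Thus $\Phi(y)\le\liminf\Phi(y_k)$. Finally, apply the same
argument to $-\Phi$ and enlarge $\Gamma_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tcontrol}]
(i)$\implies$(ii):
Choose a maximal family $(\lambda_\gamma)_{\gamma\in\Gamma}$ of mutually
singular probability measures on $K$. If $\mu$ is any measure, then its
absolutely continuous parts $g_\gamma\lambda_\gamma$ with respect to the
$\lambda_\gamma$ are mutually singular. Hence only countably many are non-zero,
and $\mu-\sum_\gamma g_\gamma\lambda_\gamma$ is a positive measure. It is
singular to every $\lambda_\gamma$, and thus vanishes by maximality. By
truncating the sum and the densities, we find for each $\delta>0$ a finite set
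$\Gamma'\subseteq\Gamma$ and a constant $C$ such that
\begin{equation}\label{bands}
\norm h_\mu\le C\sum_{\gamma\in\Gamma'}\norm h_{\lambda_\gamma}+\delta\norm h,
\qquad h\in C(K).
\end{equation}

Fix an integer $R\ge1$. By (i),
$S_\gamma:=\{g\in L^1(\lambda_\gamma):|g|\le R\}$ is a separable metric space.
The natural map from $Y:=\{f\in C(K):\norm f\le R\}$ into
$\prod_\gamma S_\gamma$ is injective, by \eqref{bands} for point masses, so we
may regard $Y$ as a subset of the product. This subset is dense. Indeed, given
$g_\gamma\in S_\gamma$ for finitely many $\gamma$, mutual singularity yields
one Borel function $g$ with $|g|\le R$ that equals $g_\gamma$
$\lambda_\gamma$-a.e.\ for each of them, and $g$ can be approximated by
elements of $Y$ in $L^1$ of the sum of these measures.

If $F$ is uniformly differentiable, then Theorem~\ref{Tlocal} (with $2R$) and
\eqref{bands} show that $F$ is continuous on $Y$ for the product topology.
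Apply Lemma~\ref{Lfactor}, and let $\gamma_1,\gamma_2,\dots$ enumerate the
union over all $R$ of the resulting countable sets. Then
$\sum_i2^{-i}\lambda_{\gamma_i}$ is a control measure for $F$.

(ii)$\implies$(iii): This is a special case.

(iii)$\implies$(i):
Suppose that $\lambda$ is a non-separable measure. Then $L^2(\lambda)$ contains
an orthonormal family $(e_\alpha)_{\alpha<\omega_1}$. Moreover, $K$ is
uncountable, so we can choose distinct points $(t_\alpha)_{\alpha<\omega_1}$.
By Bessel's inequality,
\begin{equation}
\Upsilon(f,g,h):=\sum_\alpha\innprod{f,e_\alpha}\innprod{g,e_\alpha}h(t_\alpha)
\end{equation}
is a bounded trilinear form on $C(K)$. Put $F(f):=\Upsilon(f,f,f)$.

Given any measure $\mu$, choose $\alpha$ with $(\mu+\lambda)\{t_\alpha\}=0$ and
$f\in C(K)$ with $\innprod{f,e_\alpha}\ne0$. By regularity and Urysohn's lemma,
there are $h_k\in\cC$ with $h_k(t_\alpha)=1$ and
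$\norm{h_k}_{\mu+\lambda}\to0$. Then $h_k\to0$ in $L^2(\lambda)$, so
$(\innprod{f+h_k,e_\beta}^2)_\beta\to(\innprod{f,e_\beta}^2)_\beta$ in
$\ell^1(\omega_1)$. Consequently,
\[
F(f+h_k)-F(f)=\sum_\beta\innprod{f,e_\beta}^2h_k(t_\beta)+o(1)
\ge\innprod{f,e_\alpha}^2+o(1),
\]
and $\mu$ is not a control measure for $F$.

(i)$\implies$(iv):
As shown above, $F$ has a control measure $\mu$. Let $\nu:=F'(f)$ for some $f$.
If $\norm{h_k}\le1$ and $\norm{h_k}_\mu\to0$, then $F(f+th_k)\to F(f)$ for
every $t>0$. Thus \eqref{taylor} gives
\[
\limsup_{k\to\infty}|\nu(h_k)|\le\sup_{\norm g\le t}\norm{F'(f+g)-F'(f)},
\]
and letting $t\to0$ we find $\nu(h_k)\to0$. If $E$ is a Borel set with
$\mu(E)=0$, we may take $h_k\to\etta_E$ in $L^1(\mu+|\nu|)$, and conclude that
$\nu(E)=0$. Hence the range of $F'$ lies in the separable space $L^1(\mu)$.

(iv)$\implies$(i):
For a measure $\lambda$, the derivative of $F(f):=\int f^2\dd\lambda$ is
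$F'(f)=2f\lambda$, and its range is dense in $L^1(\lambda)$.
\end{proof}

\begin{remark}
Condition (i) holds, for example, for all scattered compact spaces, and for all
Rosenthal compacta by a theorem of Bourgain, see \cite{MP}. It is not necessary
for measurability alone: for $K=\{0,1\}^{\omega_1}$, every Borel function on
$C(K)$ is measurable for the $\sigma$-field generated by the point evaluations
\cite{APR}. We do not characterize the spaces for which the conclusion of
Corollary~\ref{Cweak} holds.
\end{remark}

\section{Measurability of smooth functions on $D$}\label{Smeas}

We now return to $D=D([0,1]^m)$.

\begin{theorem}\label{TM}
Let $m,\ell\ge1$, and let $F:D^\ell\to\bbR$ be uniformly differentiable. Then
$F$ is measurable. Moreover, there is a countable set $A\subset(0,1)$ such that
the following hold.
\begin{enumerate}
\item If $T_1\subseteq T_2\subseteq\cdots$ are grids whose union is dense in
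$[0,1]$ and contains $A$, then, for all $f_1,\dots,f_\ell\in D$,
\begin{equation}\label{tm}
F(f_1,\dots,f_\ell)=\lim_{n\to\infty}F(P_{T_n}f_1,\dots,P_{T_n}f_\ell).
\end{equation}
\item $F$ is continuous for the product of the Skorohod topologies at every
$(f_1,\dots,f_\ell)$ such that $J_{f_j}\cap A=\varnothing$ for all $j$.
\item $F$ is the pointwise limit of a sequence of functions that are continuous
everywhere for this topology.
\end{enumerate}
\end{theorem}

When $F$ is a bounded multilinear form, the measurability is
\cite[Theorem 5.2]{Janson}. The set $A$ cannot be dispensed with, and $F$
itself need not be Skorohod continuous; take $m=\ell=1$ and $F(f)=f(1/2)$.
We give two corollaries before the proof; the first answers the question in
\cite[Section 2.2]{NS}.

\begin{corollary}\label{CFs}
Let $s>0$. All functions in $\cF_s(D)$ are measurable if and only if $s>1$.
\end{corollary}

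\begin{proof}
Use Theorem~\ref{TM} for $s>1$, and Example~\ref{Ebad} below for $s\le1$.
\end{proof}

The paths may also take their values in an infinite-dimensional space.

\begin{corollary}\label{Cvector}
Let $B$ be a separable Banach space. Every uniformly differentiable function
$F$ on $D([0,1]^m;B):=C(\hI^m;B)$ is measurable for the $\sigma$-field
generated by the evaluations $f\mapsto f(t)\in B$, $t\in[0,1]^m$.
\end{corollary}

\begin{proof}
Let $(x_i)$ be dense in $B$, and put $d_k(x):=\min_{i\le k}\norm{x-x_i}$. Let
$w_{ki}(x)$, $i\le k$, be the numbers $(d_k(x)+1/k-\norm{x-x_i})^+$ normalized
to have sum 1. These functions are continuous, and
$\norm{\sum_iw_{ki}(x)x_i-x}\le d_k(x)+1/k$, which tends to 0 uniformly on
compact sets. Since $f(\hI^m)$ is compact,
\[
F(f)=\lim_{k\to\infty}F\Bigl(\sum_{i\le k}(w_{ki}\circ f)\,x_i\Bigr).
\]
Each map $f\mapsto w_{ki}\circ f\in D$ is measurable, and so is
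$(g_1,\dots,g_k)\mapsto F(\sum_ig_ix_i)$ on $D^k$, by Theorem~\ref{TM}.
\end{proof}

For a measure $\mu$ on $\hI^m$, let $A_\mu$ be the countable set of
$u\in(0,1)$ such that $\mu\{\xt:\rho(\xt_i)=u\}>0$ for some $i\le m$.

\begin{lemma}\label{Lgrid}
Let $\mu$ be a measure on $\hI^m$, and let $f\in D$.
\begin{enumerate}
\item Let $T_1\subseteq T_2\subseteq\cdots$ be grids whose union $T$ is dense
and contains $A_\mu$. Then, for $\mu$-a.e.\ $\xt$, the oscillation of $f$ on
the cell of $T_n$ containing $\xt$ tends to $0$. In particular,
$\norm{P_{T_n}f-f}_\mu\to0$.
\item If $f_k\to f$ in the Skorohod topology and $J_f\cap A_\mu=\varnothing$,
then $\sup_k\norm{f_k}<\infty$ and $\norm{f_k-f}_\mu\to0$.
\item The measure $\mu$ is separable.
\end{enumerate}
\end{lemma}

\begin{proof}
(i): The set $J_f\setminus T$ is a countable subset of $(0,1)\setminus A_\mu$.
Hence $\mu$-a.e.\ $\xt$ satisfies $\rho(\xt_i)\notin J_f\setminus T$ for all
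$i$; fix such a point. The cells containing it are compact and decrease to
$\prod_iE_i$, where $E_i=\{\xt_i\}$ if $\rho(\xt_i)\in T$, and
$E_i=\rho^{-1}(\rho(\xt_i))$ otherwise. In the latter case
$\rho(\xt_i)\notin J_f$. Thus $f$ is constant on $\prod_iE_i$, and the
oscillation tends to 0 by compactness. The last claim follows by bounded
convergence.

(ii): Let $\lambda_k$ be as in Section~\ref{SSsplit}; an increasing
homeomorphism $\lambda$ acts on $\hI$ by $\lambda(u-):=\lambda(u)-$. Clearly
$\norm{f_k}\to\norm f$. For $\mu$-a.e.\ $\xt$ we have
$\rho(\xt_i)\notin J_f\setminus\{1\}$ for all $i$. Every cluster point $\xt'$
of the sequence $\lambda_k(\xt)$ satisfies $\rho(\xt_i')=\rho(\xt_i)$, and
$\xt_i'=\xt_i$ if $\rho(\xt_i)=1$; thus $f(\xt')=f(\xt)$. By compactness,
$f(\lambda_k(\xt))\to f(\xt)$. Hence $f_k\to f$ $\mu$-a.e., and bounded
convergence applies again.

(iii): By (i), the finite-dimensional spaces $P_{T_n}D$ have a union that is
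dense in $D$ for $\norm{\cdot}_\mu$, and hence dense in $L^1(\mu)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TM}]
We have $D^\ell=C(K)$, where $K$ is the disjoint union of $\ell$ copies of
$\hI^m$. Every measure on $K$ is separable by Lemma~\ref{Lgrid}(iii), so $F$
has a control measure by Theorem~\ref{Tcontrol}. Let $\mu$ be the sum of its
restrictions to the $\ell$ copies, regarded as a measure on $\hI^m$, and put
$A:=A_\mu$. Then (i) and (ii) follow from the corresponding parts of
Lemma~\ref{Lgrid}. Each term on the right-hand side of \eqref{tm} is a
continuous function of finitely many values $f_j(t)$, $t\in[0,1]^m$, and thus
$F$ is measurable.

For (iii), let $\bar P_nf$ be the function whose value on each cell $Q$ of
$T_n$ is the average of $f$ over $Q\cap[0,1]^m$, for Lebesgue measure of the
appropriate dimension. This average is represented by a probability measure
$\nu$ on $\hI^m$ with $A_\nu=\varnothing$, so it is Skorohod continuous by
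Lemma~\ref{Lgrid}(ii). Hence $F(\bar P_nf_1,\dots,\bar P_nf_\ell)$ is Skorohod
continuous. It converges to $F(f_1,\dots,f_\ell)$, since
$\norm{\bar P_nf}\le\norm f$ and $\norm{\bar P_nf-f}_\mu\to0$ by
Lemma~\ref{Lgrid}(i).
\end{proof}

The uniformity on bounded sets cannot be replaced by any amount of local
differentiability.

\begin{example}\label{Ebad}
Let $m=1$, and let $E\subset(0,1)$ be a set that is not Lebesgue measurable.
The jumps $\Delta f(u):=f(u)-f(u-)$, $u\in E$, define a bounded linear map
$\Delta:D\to c_0(E)$. Take an even, convex $C^\infty$ function $\varphi$ with
$\varphi=0$ on $[-\frac12,\frac12]$ and $\varphi(1)=1$, and let
\[
p(x):=\inf\Bigl\{r>0:\sum_{u\in E}\varphi(x_u/r)\le1\Bigr\}.
\]
This is the classical smooth norm on $c_0(E)$, see \cite[Chapter V]{DGZ}. We
have $\norm x\le p(x)\le2\norm x$, and $p$ is $C^\infty$ outside 0 by the
implicit function theorem, since the sum is locally finite. Let $\chi$ be a
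$C^\infty$ function with $\chi=0$ on $(-\infty,\frac12]$ and $\chi=1$ on
$[1,\infty)$, and define $F(f):=\chi(p(\Delta f))$.

Then $F$ is bounded, Lipschitz and $C^\infty$ on $D$. In particular, $F'$ is
locally Lipschitz, and a positive multiple of $F$ belongs to $\cF_s(D)$ for
every $s\le1$. However, $F(\etta_{[u,1]})=\etta_E(u)$, while
$u\mapsto\etta_{[u,1]}$ is measurable from $(0,1)$ to $D$. Thus $F$ is not
measurable. For $m>1$, use $f\mapsto F(f(\cdot,0,\dots,0))$.
\end{example}

\section{Applications to random variables}\label{Sappl}

\subsection{Zolotarev distances}

Let $s>1$, and let $X$ and $Y$ be random variables in $D$ with
$\E\norm X^s,\E\norm Y^s<\infty$. By Corollary~\ref{CFs} and \eqref{growth},
\begin{equation}
\zeta_s(X,Y):=\sup_{F\in\cF_s(D)}|\E F(X)-\E F(Y)|\in[0,\infty]
\end{equation}
is well defined without any further restriction on $F$. Janson
\cite[Theorem 9.2]{Janson} showed that the finiteness of this distance can be
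checked on finite-dimensional distributions. We can now compute its value from
their distances. For a grid $T$, let $X_T:=(X(t))_{t\in T^m}$, regarded as a
random vector in $\bbR^{T^m}$ with the maximum norm.

\begin{theorem}\label{TZ}
Let $s$, $X$ and $Y$ be as above, and let $T_1\subseteq T_2\subseteq\cdots$ be
any grids with dense union. Then
\begin{equation}
\zeta_s(X_{T_n},Y_{T_n})\nearrow\zeta_s(X,Y)\qquad\text{as }n\to\infty.
\end{equation}
\end{theorem}

\begin{proof}
Restrictions are linear contractions, so the sequence increases to some
$z\le\zeta_s(X,Y)$. Let $T$ be an arbitrary grid. If we round the coordinates
of each $t\in T^m$ up to $T_n$ and evaluate $X$ there, we obtain the image of
$X_{T_n}$ under a linear contraction. These vectors converge to $X_T$ by
continuity from above, and similarly for $Y$. Hence \eqref{growth} and
dominated convergence give $\zeta_s(X_T,Y_T)\le z$.

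Now let $F\in\cF_s(D)$. Since $P_TX$ is the image of $X_T$ under a linear
isometry, $|\E F(P_TX)-\E F(P_TY)|\le z$ for every grid $T$. Let $T$ run through
a sequence chosen for $F$ as in Theorem~\ref{TM}(i). Another application of
dominated convergence yields $|\E F(X)-\E F(Y)|\le z$.
\end{proof}

Thus every upper bound for $\zeta_s$ in the maximum norm that holds uniformly
for the finite-dimensional distributions holds in $D$, with the same constant.

\subsection{Convergence in distribution}

We use the following Fubini theorem \cite[Theorem 6.1]{Janson}: if $Z\ge0$ is a
random variable in $D$ and $\mu$ is a measure on $\hI^m$, then both sides of
\begin{equation}\label{fubini}
\E\int Z(\xt)\dd\mu(\xt)=\int\E Z(\xt)\dd\mu(\xt)
\end{equation}
are well defined and equal. Together with control measures, it shows that
convergence of smooth functionals requires no control of the oscillations of
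the paths. The passage to $L^1$ in the proof is in the spirit of \cite{CK}.

\begin{theorem}\label{Tfdd}
Let $X,X_1,X_2,\dots$ be random variables in $D$ such that the real random
variables $\norm{X_k}$ form a tight sequence. Then the following are
equivalent.
\begin{enumerate}
\item $F(X_k)\to F(X)$ in distribution for every uniformly differentiable $F$.
\item The finite-dimensional distributions of $(X_k(\xt))_{\xt\in\hI^m}$
converge to those of $(X(\xt))_{\xt\in\hI^m}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\implies$(ii): Take linear combinations of point evaluations and use the
Cram\'er--Wold device.

(ii)$\implies$(i): Truncation at $\pm R$ preserves (ii), and changes the
variables only on events whose probabilities are uniformly small for large $R$.
We may thus assume that all of them take values in
$S:=\{f\in D:\norm f\le R\}$. Let $\mu$ be a control measure for $F$, and let
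$P_n:=P_{T_n}$ with $T_n$ as in Lemma~\ref{Lgrid}(i). By \eqref{fubini}, (ii)
and bounded convergence,
\begin{equation}\label{together}
\lim_{k\to\infty}\E\norm{X_k-P_nX_k}_\mu=\E\norm{X-P_nX}_\mu,
\end{equation}
and the right-hand side tends to 0 as $n\to\infty$.

Let $\Phi:S\to\bbR$ be bounded and Lipschitz for $\norm{\cdot}_\mu$. Then
$\Phi=\lim_n\Phi\circ P_n$ is measurable, and
$\E\Phi(P_nX_k)\to\E\Phi(P_nX)$ for each $n$, by (ii). Hence \eqref{together}
implies $\E\Phi(X_k)\to\E\Phi(X)$. By the portmanteau theorem, this extends to
all bounded $\Phi$ that are continuous for $\norm{\cdot}_\mu$. These include
$g\circ F$ for every bounded continuous $g:\bbR\to\bbR$.
\end{proof}

\subsection{Second moments}

Finally, the separability in Lemma~\ref{Lgrid}(iii) by itself gives a positive
answer to \cite[Problem 9.5]{Janson}, which asks whether equal injective second
moments in Dunford sense imply equal projective ones.

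\begin{theorem}
Let $X$ and $Y$ be random variables in $D$ such that $\E X(t)^2$ and
$\E Y(t)^2$ are bounded on $[0,1]^m$. If
$\E[X(\xt)X(\hat u)]=\E[Y(\xt)Y(\hat u)]$ for all $\xt,\hat u\in\hI^m$, then
$\E\alpha(X,X)=\E\alpha(Y,Y)$ for every bounded bilinear form $\alpha$ on $D$.
\end{theorem}

\begin{proof}
By \cite[Theorem 9.3]{Janson}, the injective moments agree; in particular,
$\E[\chi(X)\chi'(X)]=\E[\chi(Y)\chi'(Y)]$ for all $\chi,\chi'\in D^*$. By
Grothendieck's theorem, see e.g.\ \cite[Theorem 7.20]{JK}, $\alpha$ extends to
a bounded form on $L^2(\nu)$ for some probability measure $\nu$ on $\hI^m$.
This space is separable, so there are orthogonal projections $\Pi_n$ of finite
rank that tend strongly to the identity. By the first sentence,
\[
\E\alpha(\Pi_nX,\Pi_nX)=\E\alpha(\Pi_nY,\Pi_nY).
\]
The random variable on the left is dominated by a constant times
$\int X^2\dd\nu$. This is integrable by \eqref{fubini}, since $\E X(\xt)^2$ is
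bounded on $\hI^m$ by Fatou's lemma. The same holds for $Y$, and we let
$n\to\infty$.
\end{proof}

\appendix
\section{The optimal modulus of continuity}\label{Asharp}

For a H\"older continuous derivative, Theorem~\ref{Tlocal} has the following
sharp form. It is not used in the preceding sections.

\begin{theorem}\label{Tsharp}
Let $1<s\le2$, $F\in\cF_s(C(K))$ and $f\in C(K)$. Then there is a probability
measure $\mu$ such that, whenever $\norm h\le1$,
\begin{equation}\label{sharp}
|F(f+h)-F(f)-F'(f)h|\le C_s\Bigl(\log\frac e{\norm h_\mu}\Bigr)^{1-s},
\end{equation}
where $C_s$ depends only on $s$. The order of this bound as $\norm h_\mu\to0$
is the best possible that is valid for all $K$ and $F$.
\end{theorem}

\begin{proof}
Let $\Psi(h):=F(f+h)-F(f)-F'(f)h$ and $G(p,q):=\Psi(p-q)$. As in the proof of
Theorem~\ref{Tlocal}, we regard $G$ as a function on $C(K')$, we let $\cC$
refer to $K'$, and all random functions take finitely many values. We have
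$G(0)=0$, $G'(0)=0$ and $\norm{G'(x)-G'(y)}\le4\norm{x-y}^{s-1}$; in particular
$\norm{G'}\le4$ on $\cC$.

Suppose that $\Xi\in\cC$ is a function of $k$ independent variables, and that
changing one variable changes $\Xi$ by at most $\delta$ in norm. The martingale
obtained by exposing the variables one at a time has increments of norm at most
$\delta$. We apply \eqref{taylor} to each increment; the linear terms have mean
0, and thus
\begin{equation}\label{mart}
|\E G(\Xi)-G(\E\Xi)|\le4k\delta^s.
\end{equation}

Choose an integer $a\ge2$ with $ea\le2^{a(s-1)/(2s)}$. Let $r\ge1$ be an
integer and put $d:=ar$. A Hamming ball of radius $r$ in $\{0,1\}^d$ has
$b\le(ea)^r$ elements, so $\delta:=b2^{-d}$ satisfies
\begin{equation}\label{delta}
\delta\le2^{-d/2},\qquad 2^d\delta^s\le2^{-d(s-1)/2}.
\end{equation}
Let $h$ be a random element of $\cC$ with $\E h\le2^{-d}$. Take copies
$h_\sigma$, $\sigma\in\{0,1\}^d$, of $h$ and a uniformly distributed
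$\tau\in\{0,1\}^d$, all independent of each other and of $h$, and define
\begin{equation}\label{Zcube}
Z:=\bigvee_\sigma
\Bigl(1-\frac{\operatorname{dist}(\sigma,\tau)}r\Bigr)^+h_\sigma.
\end{equation}
Fix $y\in\cC$. Changing one coordinate of $\tau$ changes $y\vee Z$ by at most
$1/r$. Changing one $h_\sigma$ changes the average of $y\vee Z$ over $\tau$ by
at most $\delta$. Moreover, $0\le\E(y\vee Z)-y\le\E Z\le\delta$. We use
\eqref{mart} first conditionally on $(h_\sigma)$, and then for the average over
$\tau$. Together with \eqref{delta}, this gives
\begin{equation}\label{noise2}
|\E G(y\vee Z)-G(y)|\le4dr^{-s}+4\cdot2^d\delta^s+4\delta\le Cr^{1-s},
\end{equation}
where here and below the constants depend only on $s$.

Arrange the coefficients in \eqref{Zcube} as $1=c_1\ge\dots\ge c_{2^d}=0$, and
put $c_0:=1$. Then $c_{i-1}-c_i\le1/r$. With independent copies $h_i$ of $h$,
the variables $Z$ and $h\vee Z$ are distributed as $\bigvee_ic_ih_i$ and
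$\bigvee_ic_{i-1}h_i$, respectively. Hence
$|\E G(h\vee Z)-\E G(Z)|\le4/r$. Using \eqref{noise2} with $y=h$ and $y=0$, we
conclude that $|\E G(h)|\le C'r^{1-s}$.

It follows that Lemma~\ref{Lsep} applies, with $\eta=2^{-ar}$, to each of the
sets $\{h\in C(K):\norm h\le1,\ \pm\Psi(h)>C'r^{1-s}\}$. Let $\mu_r^\pm$ be the
resulting measures, and let
$\mu:=\sum_{r\ge1}2^{-r-1}(\mu_r^++\mu_r^-)$. If $\norm h\le1$ and
$\norm h_\mu<2^{-(a+2)r}$, then $\norm h_{\mu_r^\pm}<2^{-ar}$, and thus
$|\Psi(h)|\le C'r^{1-s}$. Since always $|\Psi(h)|\le1$ for $\norm h\le1$, this
proves \eqref{sharp}.

For the optimality, let $K=\{1,\dots,M\}$ with $M\ge4$, let $\beta:=2\log M$,
and define
\[
F_0(x):=\frac1\beta\log\Bigl(\frac1M\sum_{j=1}^Me^{\beta x_j}\Bigr).
\]
Then $F_0'(x)$ is a probability vector, and $F_0''(x)$ is $\beta$ times the
corresponding covariance form. Hence
\[
\norm{F_0'(x)-F_0'(y)}\le\min(2,\beta\norm{x-y})\le2\beta^{s-1}\norm{x-y}^{s-1},
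\]
so $F:=\frac12\beta^{1-s}F_0\in\cF_s(C(K))$. For each unit vector $e_j$ we have
$F_0(e_j)-F_0(0)-F_0'(0)e_j\ge\frac12-\frac1M\ge\frac14$. Thus, with $f=0$ and
$h=e_j$, the left-hand side of \eqref{sharp} is at least
$\frac18(2\log M)^{1-s}$, while every probability measure $\mu$ has
$\norm{e_j}_\mu\le1/M$ for some $j$.
\end{proof}

\end{document}
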